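# DETECTION BOUNDARIES OF MARGINAL LIKELIHOOD AND CROSS-VALIDATION TESTS

Claude

*Autonomous unpublished manuscript*

A regression model is often checked by fitting a smoother to its residuals, with the amount of smoothing chosen by marginal likelihood or by generalized cross-validation. This paper determines whether the resulting tests are minimax optimal in Gaussian regression with unknown variance. With a single smoothing parameter the answer is negative. The restricted likelihood ratio test, the cross-validation test and the data-tuned penalized likelihood ratio test all have detection boundaries at the slower rate of *estimation*. The answer becomes positive when the likelihood is also maximized over the range of a Matérn covariance. That statistic has an explicit Gumbel null limit and attains the optimal adaptive rate of *testing*. Every boundary is identified with its exact constant.

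*MSC 2020 subject classifications:* Primary 62G10; secondary 62G20, 62M30.

## 1. Introduction.

Consider the regression model

$$Y=X\beta+f+\sigma\epsilon,\qquad \epsilon\sim N(0,I_n),\tag{1.1}$$

where $f$ is the vector of values of a smooth function and $\sigma$ is unknown. We test the null hypothesis that the parametric part is adequate. For example, one may test linearity against a cubic smoothing spline, or test for a spatial effect against a Matérn field.

The standard practice is to treat $f$ as a Gaussian random effect and estimate its variance. This leads to the generalized maximum likelihood (GML) test (Wahba, 1990), also called the restricted likelihood ratio test (Crainiceanu and Ruppert, 2004; Crainiceanu et al., 2005). A companion test uses generalized cross-validation (GCV); see Cox et al. (1988) and Wahba (1990).

The null distributions of these tests can be simulated, but their optimality has remained open. Shang and Cheng (2013) list the GML and GCV tests among those that have complicated null distributions or "are not known to be optimal". They prove that a penalized likelihood ratio test (PLRT) attains the minimax rate of Ingster (1993), as Fan, Zhang and Zhang (2001) did for local polynomials. Both results use a deterministic smoothing parameter that depends on the smoothness of the alternative. GCV is recommended in practice (Liu, Shang and Cheng, 2018), and Xing et al. (2019) describe the choice of smoothing parameter for inference as an open question.

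We answer three questions.

(a) Which alternatives can the GML and GCV tests detect?

(b) Does the PLRT remain optimal when it is tuned by either criterion?

(c) What happens when the range of the covariance is also estimated?

Theorem 4.1 answers (a) and (b). Consider testing linearity on an equispaced design in $[0,1]$, against $\|f''\|_{L^2}\le R$. The GML test has the sharp boundary

$$12^{1/5}R^{2/5}(\sigma^2/n)^{4/5}\tag{1.2}$$

for the squared distance from the null, whereas the minimax order is $n^{-8/9}$. The GCV test and the data-tuned PLRT also have order $n^{-4/5}$. Below the boundary there are alternatives against which the power is asymptotically equal to the size.

Theorems 4.2 and 4.3 answer (c). After centering by $2\log\log n$, the Matérn likelihood ratio statistic has a Gumbel limit. It attains the adaptive rate of Spokoiny (1996), even though the order of the Matérn covariance is fixed and unrelated to the smoothness of the alternative.

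Adaptive rates have previously been obtained by constructing special tests from standardized quadratic statistics. Examples are Fan (1996), Spokoiny (1996), Horowitz and Spokoiny (2001), Guerre and Lavergne (2005), and Hagrass and Sriperumbudur (2026). Our results concern the likelihood and cross-validation statistics themselves. To our knowledge, neither the rates nor the constants were known for them.

The proofs use two established ideas. A selection criterion with negative drift chooses a bounded model under the null, as in the order selection test of Eubank and Hart (1992). A maximum over scales can be treated by strong approximation and Gaussian extreme value theory, following Darling and Erdős (1956) and Bickel and Rosenblatt (1973). Liu and Shao (2004) found a related limit for normal mixtures. Since the range is unidentified under the null, question (c) is a problem of the type studied by Davies (1977) and Ekvall et al. (2026). Here the set of ranges grows with $n$ and the statistic diverges.

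Section 2 gives the spectral form of the problem. Section 3 defines the tests and the extremal problem behind their constants. The main results are in Section 4, and Section 5 applies them to splines and lattice Matérn fields. The appendices contain the proofs.

**Notations:** We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\lesssim a$. Unnumbered constants $c,C$ may change from line to line. The symbol $\|\cdot\|$ denotes the Euclidean norm or the norm of $L^2(0,\infty)$. We put $N=n-\operatorname{rank}X$ and $\ell=\log\log N$. Limits are taken as $N\to\infty$.

## 2. Background.

**2.1. Spectral Form.** Choose an orthonormal basis of the orthogonal complement of the columns of $X$ that diagonalizes the roughness penalty. In this basis, $Y/\sigma$ has coordinates

$$y_j=\theta_j+\xi_j,\qquad j=1,\dots,N,$$

where $\xi_1,\xi_2,\dots$ are independent $N(0,1)$ variables. The null hypothesis is $\theta=0$. All our statistics are scale invariant, so they do not use $\sigma$.

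The working model $\theta_j\sim N(0,v_j)$ gives the smoother with weights $w_j=v_j/(1+v_j)$. Define

$$L_1=-N\log\frac{\sum(1-w_j)y_j^2}{\sum y_j^2}+\sum\log(1-w_j),\tag{2.1}$$

$$L_2=-N\log\frac{\sum(1-w_j)^2y_j^2}{\sum y_j^2}+2N\log\Big(1-\frac1N\sum w_j\Big).\tag{2.2}$$

Here $L_1$ is twice the restricted log-likelihood ratio, with $\sigma$ profiled out. The quantity $e^{-L_2/N}$ is the GCV score divided by its value under the null fit. We write $\hat\sigma^2=N^{-1}\sum y_j^2$.

**2.2. Minimax Benchmarks.** The coordinates have frequencies $0<x_1\le\dots\le x_N$, which may depend on $N$. For $b>0$ and a sequence $B\asymp N$, let

$$\Theta_b(E)=\Big\{\theta:\ \sum x_j^b\theta_j^2\le B,\ \ \|\theta\|^2\ge E\Big\}.$$

In dimension $d$ this corresponds to Sobolev smoothness $bd/2$ and squared separation $\sigma^2E/n$.

**Definition 2.1.** A test $\{T>t_N\}$ has *detection boundary* $E_N$ if the following hold for every $\varepsilon\in(0,1)$.

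(i) $\mathbb P_\theta(T>t_N)\to1$ uniformly over $\theta\in\Theta_b((1+\varepsilon)E_N)$.

(ii) $\mathbb P_\theta(T>t_N)-\mathbb P_0(T>t_N)\to0$ along some sequence $\theta\in\Theta_b((1-\varepsilon)E_N)$.

Three known orders serve for comparison (Ingster, 1993; Spokoiny, 1996; Ingster and Suslina, 2003). We take $b>1/2$ in the last two.

- **Estimation.** The minimax quadratic risk has order $N^{1/(b+1)}$.
- **Testing.** The smallest detectable $E$ has order $N^{1/(2b+1)}$.
- **Adaptive testing.** If $b$ ranges over a nondegenerate compact interval and $c$ is small, no test of level $\alpha<1$ is uniformly consistent over $\bigcup_b\Theta_b\big(c(N\ell^b)^{1/(2b+1)}\big)$.

## 3. Data-Tuned Tests.

**3.1. Model Assumptions.** We need only a Weyl law for the frequencies. Section 5 verifies it in two examples.

**Assumption 3.1** (Frequencies). We have $x_j\asymp j$ uniformly in $j$ and $N$. Moreover, $x_j/j\to1$ whenever $j\to\infty$ and $j/N\to0$.

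**Assumption 3.2** (Remainder). Let $\mathcal N(x)=\#\{j:x_j\le x\}$. For some $\gamma\in(0,1]$ and all $x\ge1$,

$$|\mathcal N(x)-x|\lesssim x\{x^{-\gamma}+(x/N)^\gamma\}.$$

**3.2. Test Statistics.** The *spline family* has one parameter:

$$v_j=a\,x_j^{-r},\qquad a\in[0,\infty],\tag{3.1}$$

where $r>1$ is fixed. The criteria are extended to $a=\infty$ by continuity. For $s=1,2$, let $\hat a_s$ be the smallest maximizer of $L_s$, and put

$$T_s=L_s(\hat a_s),\qquad P_s=\hat\sigma^{-2}\sum w_j(\hat a_s)y_j^2 .$$

Then $T_1$ is the GML statistic and $T_2$ is the GCV statistic. The statistic $P_s$ is the scaled reduction in the penalized sum of squares, that is, the PLRT tuned by criterion $s$.

The *Matérn family* has two parameters:

$$v_j=a\,g(x_j/\kappa),\qquad g(x)=(1+x^{2/d})^{-m},\qquad a\ge0,\quad 1\le\kappa\le N/\log N,\tag{3.2}$$

where $m>d/2$ is fixed. For this family we put $r=2m/d>1$. The range is proportional to $\kappa^{-1/d}$. The restricted likelihood ratio statistic is

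$$\Lambda_N=\sup_{a,\kappa}L_1(a,\kappa).$$

**3.3. An Extremal Problem.** Let $u$ be continuous, positive and decreasing on $[0,\infty)$, with $u(0)=1$ and $u(x)\lesssim x^{-r}$. For $p\in\{1/2,1\}$ and $c_*>0$, define

$$A(u,c_*,p)=\sup\Big\{\nu[0,\infty):\ \int x^b\,d\nu\le1,\ \ \int u(x/J)\,d\nu(x)\le c_*J^p\ \text{ for all }J>0\Big\}.\tag{3.3}$$

The supremum is over finite measures on $[0,\infty)$. The measure $\nu$ describes how a signal spreads its energy over frequencies. The first constraint expresses smoothness, and the second keeps the signal hidden at every scale.

**Proposition 3.3.** *Let $h=\sup_x x^pu(x)$. Then*

$$(c_*/h)^{b/(b+p)}\le A(u,c_*,p)<\infty .$$

*The first inequality is an equality if $z\mapsto u(z^{1/b})$ is convex.*

## 4. Detection Theory.

**4.1. One Smoothing Parameter.** Put

$$u_s(x)=1-\Big(\frac{x^r}{1+x^r}\Big)^s,\qquad c_1=\frac{(r-1)\pi}{r\sin(\pi/r)},\qquad c_2=\frac{c_1}{r}.$$

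**Theorem 4.1.** *Suppose that Assumption 3.1 holds. Let $b>0$ and $s\in\{1,2\}$, and let $T$ be either $T_s$ or $P_s$.*

*(a) Under the null, $\hat a_s=O_P(1)$, $T=O_P(1)$, and $\liminf\mathbb P_0(T>1)>0$.*

*(b) For any critical values in a compact subset of $(0,\infty)$, the test based on $T$ has detection boundary*

$$A(u_s,c_s,1)\,B^{1/(b+1)}.$$

*(c) If $b\ge r$, then*

$$A(u_1,c_1,1)=\Big\{\frac{\pi(r-1)^{1/r}}{\sin(\pi/r)}\Big\}^{b/(b+1)}.$$

By (a), part (b) covers the exact critical values at all sufficiently small levels. None of the four tests attains the minimax testing rate, whatever penalty order $r$ is used. Part (a) also shows that the selected degrees of freedom stay bounded under the null. Hence the chi-square approximation with diverging degrees of freedom does not apply to the data-tuned PLRT.

**4.2. Estimated Range.** We first give the null limit of $\Lambda_N$.

**Theorem 4.2.** *Suppose that Assumptions 3.1 and 3.2 hold, and let*

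$$\omega=\frac{4m-d}{4d(2m+1)}.$$

*Then, for every $z\in\mathbb R$,*

$$\mathbb P_0\Big(\Lambda_N\le2\log\log N+\log\frac{\omega}{4\pi^2}+z\Big)\to\exp(-e^{-z/2}).$$

**Theorem 4.3.** *Under the same assumptions, let $\mathbb P_0(\Lambda_N>t_N)\to\alpha\in(0,1)$.*

*(a) For every $b>1/2$, the test $\{\Lambda_N>t_N\}$ has detection boundary*

$$A(g,2\|g\|,1/2)\,(B\ell^b)^{1/(2b+1)}.$$

*If $bd\ge2$, the constant equals $\{2\|g\|/\sup_x\sqrt x\,g(x)\}^{2b/(2b+1)}$.*

*(b) There is a constant $C$ such that, for every compact $I\subset(1/2,\infty)$, the power tends to one uniformly over*

$$\bigcup_{b\in I}\Theta_b\big(C(B\ell^b)^{1/(2b+1)}\big).$$

*Thus the test attains the optimal adaptive rate.*

**Remark 4.4.** The two families behave differently for a simple reason. In (3.1), a smoother can reach frequency $J$ only by fitting all lower frequencies almost fully. Both criteria charge an amount of order $J$ for this. In (3.2), the smoother can give a small weight $a$ to about $\kappa$ frequencies at once. It then gains about $aE$ from a signal of energy $E$, and pays about $a^2\kappa$. The best net gain has order $E^2/\kappa$, so energy of order $\sqrt{\kappa\ell}$ is enough.

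**Remark 4.5.** Convergence to a Gumbel law is typically slow. The null distribution of $\Lambda_N$ is free of $\beta$ and $\sigma$, so exact critical values can be simulated, and Theorem 4.3 applies to them. We do not treat non-Gaussian errors or values of $\kappa$ above $N/\log N$.

## 5. Examples.

**5.1. Smoothing Spline Regression.** Let $F$ have a continuous positive density on $[0,1]$, and take the design points $F^{-1}((i-1/2)/n)$. The null consists of polynomials of degree below an integer $m\ge1$, and the penalty is $\int(f^{(m)})^2$.

Let $\lambda_{j,n}$ be the positive eigenvalues of the penalty relative to the empirical norm $\|\cdot\|_n$. Let $\lambda_j$ be those relative to $L^2(F)$. The classical Weyl law gives

$$c_F\lambda_j^{1/(2m)}\sim j,\qquad c_F=\frac1\pi\int_0^1(F')^{1/(2m)}.$$

We take $x_j=c_F\lambda_{j,n}^{1/(2m)}$ and $r=2m$.

Assumption 3.1 follows from a standard comparison; compare Speckman (1985). Approximate $f$ by a step function on cells of $F$-mass $1/n$. The Gagliardo–Nirenberg inequality then gives

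$$\big|\|f\|_n-\|f\|_{L^2(F)}\big|\lesssim n^{-1}\|f'\|_{L^2}\lesssim n^{-1}\big(\|f\|_{L^2}+\|f\|_{L^2}^{1-1/m}\|f^{(m)}\|_{L^2}^{1/m}\big).$$

By the min–max principle, $\lambda_{j,n}^{-1/2}=\lambda_j^{-1/2}\{1+O(j/n)\}$. This gives everything except the bound $x_j\lesssim j$ for $j\asymp n$. That bound follows from interpolation by disjoint bump functions, which shows that $\lambda_{N,n}\lesssim n^{2m}$.

The Sobolev ball $\|f^{(m)}\|_{L^2}\le R$ corresponds exactly to $b=2m$ and $B=c_F^{2m}nR^2/\sigma^2$. By Theorem 4.1, the GML boundary for the squared empirical distance from the null is

$$R^{2/(2m+1)}\Big\{\frac{(2m-1)^{1/(2m)}\,\pi c_F}{\sin(\pi/(2m))}\cdot\frac{\sigma^2}{n}\Big\}^{2m/(2m+1)}.$$

For $m=2$ and uniform $F$, this is (1.2).

**5.2. Matérn Fields on a Lattice.** Take a regular grid of $n=n_0^d$ points in $[0,1]^d$, and test for a constant mean. The finite-difference Neumann Laplacian $\Delta$ has eigenvalues

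$$\lambda_k=4n_0^2\sum_{i=1}^d\sin^2\frac{\pi k_i}{2n_0},\qquad k\in\{0,\dots,n_0-1\}^d .$$

The lattice Matérn covariance with range $\rho$ is $\sigma^2a(I+\rho^2\Delta)^{-m}$; see Lindgren, Rue and Lindström (2011).

Let $V_d$ be the volume of the unit ball. Take as frequencies the numbers $V_d(2\pi)^{-d}\lambda_k^{d/2}$ with $k\ne0$. The covariance then has the form (3.2), with $\kappa=V_d(2\pi\rho)^{-d}$. We have

$$2\|k\|\le\sqrt{\lambda_k}\le\pi\|k\|,\qquad \sqrt{\lambda_k}=\pi\|k\|\{1+O(\|k\|^2/n_0^2)\}.$$

Counting lattice points in balls gives Assumptions 3.1 and 3.2 with $\gamma=1/d$. Theorems 4.2 and 4.3 therefore apply, with ranges from order one down to order $(\log n/n)^{1/d}$. For the common choice $d=m=2$, we have $\omega=3/20$.

## APPENDIX A: THE EXTREMAL PROBLEM

Write $A=A(u,c_*,p)$. We call a measure feasible if it satisfies the constraints in (3.3).

**A.1. Proof of Proposition 3.3.** An atom of mass $c_*z^p/h$ at $z$ satisfies the second constraint, because $u(z/J)\le h(J/z)^p$. Choosing $z^{b+p}=h/c_*$ gives the lower bound. A feasible measure has mass at most $c_*/u(1)$ on $[0,1]$ and at most one on $(1,\infty)$. Hence $A<\infty$.

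Now assume convexity, and let $\nu$ be feasible with mass $\mu>0$. Jensen's inequality and the monotonicity of $u$ give

$$c_*J^p\ge\mu\,u(\mu^{-1/b}/J)\qquad\text{for all }J>0.$$

Optimizing over $J$ yields $h\mu^{1+p/b}\le c_*$. □

**A.2. Transfer to Sequences.**

**Lemma A.1.** *Suppose that Assumption 3.1 holds. Let $K\to\infty$ with $K=o(N)$, and put $H=BK^{-b}$. Fix $\varepsilon\in(0,1)$, and write $E_0=(1+\varepsilon)AH$. There is $\delta>0$ such that the following hold for all large $N$.*

*(a) For each $\theta\in\Theta_b(E_0)$, there is $J\in[\delta K,K/\delta]$ with*

$$\sum u(x_j/J)\theta_j^2\ge(1+\delta)\,c_*H(J/K)^p\,\|\theta\|^2/E_0 .$$

*(b) There is $\theta\in\Theta_b((1-\varepsilon)AH)$ with a fixed number of nonzero coordinates, each satisfying $j\asymp K$ and $\theta_j^2\asymp H$, such that*

$$\sum u(x_j/J)\theta_j^2\le(1-\delta)\,c_*H(J/K)^p\qquad\text{for all }J>0.$$

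PROOF. (a) After shrinking $\theta$, we may assume that $\|\theta\|^2=E_0$. The measure with masses $\theta_j^2/H$ at the points $x_j/K$ has total mass $(1+\varepsilon)A$ and $b$-th moment at most one.

Suppose that no $\delta$ works. Then there are such measures $\nu_k$ with

$$\int u(x/J)\,d\nu_k<(1+1/k)\,c_*J^p\qquad\text{for all }J\in[1/k,k].$$

The moment bound makes them tight. Any weak limit is feasible and has mass $(1+\varepsilon)A$, which contradicts the definition of $A$.

(b) Letting $J\to0$ shows that a feasible measure has no atom at zero. Take a nearly optimal one and restrict it to a large compact subset of $(0,\infty)$. Move its mass upward to the points of a fine geometric grid, and multiply by a constant slightly below one. For some $\delta>0$, the result is a finitely supported measure $\nu$ with

$$\nu(0,\infty)>(1-\varepsilon)A,\qquad\int x^b\,d\nu<1,\qquad\int u(x/J)\,d\nu\le(1-2\delta)c_*J^p\quad(J>0).$$

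For each atom of mass $\mu$ at $z$, set $\theta_j^2=H\mu$ at $j=\lceil Kz\rceil$. Set the other coordinates to zero. Assumption 3.1 gives $x_j/(Kz)\to1$ for each atom. The claims follow because $u$ is decreasing. □

In both applications $H\to\infty$. Hence, for the sequence in (b),

$$y_j^2-\xi_j^2=\theta_j^2\{1+o_P(1)\}\qquad\text{uniformly in }j.\tag{A.1}$$

## APPENDIX B: UNIFORM EXPANSION OF THE CRITERIA

In both families, $v_j$ is nonincreasing and $v_j\asymp a(1+j/\kappa)^{-r}$, where $\kappa=1$ for (3.1). Define the *height* and *width* of the smoother by

$$\tau=\min(a,1),\qquad J=\kappa\max(a,1)^{1/r}.$$

Then $w_j\asymp\tau(1+j/J)^{-r}$. Fix $s\in\{1,2\}$, and put $\tilde w_j=1-(1-w_j)^s$, so that $w_j\le\tilde w_j\le2w_j$. The drifts of the two criteria are

$$D_1=\sum\{-\log(1-w_j)-w_j\},\qquad D_2=\sum w_j^2 .$$

Let $S(k)=\sum_{j\le k}(y_j^2-1)$ and $\phi(x)=\{x\log\log(x+e^e)\}^{1/2}$. Define the event

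$$\mathcal E_M=\big\{|S(k)|\le M\phi(k)\text{ for all }k\le N,\ \ |S(N)|\le M\sqrt N\big\}.$$

By the law of the iterated logarithm and Chebyshev's inequality, $\inf_N\mathbb P_0(\mathcal E_M)\to1$ as $M\to\infty$.

**Lemma B.1.** *Suppose that Assumption 3.1 holds, and fix $M$. There are $\eta_0,c,C>0$ such that the following hold on $\mathcal E_M$ for large $N$.*

*(a) If $J\le\eta_0N$, then*

$$\Big|\sum\tilde w_j(y_j^2-1)\Big|\le C\tau\phi(J),\qquad D_s\ge c\tau^2J,\tag{B.1}$$

$$\Big|L_s-\sum\tilde w_j(y_j^2-1)+D_s\Big|\le C\Big(\frac{\tau J}{\sqrt N}+\frac{\tau^2J^2}{N}\Big).\tag{B.2}$$

*(b) For each fixed $\eta>0$, there is $c_\eta>0$ such that $L_s\le-c_\eta N$ whenever $J\ge\eta N$.*

PROOF. (a) Set $\tilde w_{N+1}=0$. Since $\tilde w_j$ is nonincreasing, summation by parts gives

$$\Big|\sum\tilde w_j(y_j^2-1)\Big|\le M\sum(\tilde w_j-\tilde w_{j+1})\phi(j)\lesssim\tau\sum(1+j/J)^{-r}\frac{\phi(j)}j\lesssim\tau\phi(J).$$

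Also $D_s\ge\frac12\sum w_j^2\gtrsim\tau^2J$. This proves (B.1).

Put $U=\sum\tilde w_jy_j^2$. For small $\eta_0$, (2.1) and (2.2) can be written as

$$L_s=-N\log\Big(1-\frac U{N\hat\sigma^2}\Big)-\Pi_s,\qquad \Pi_s=\sum\tilde w_j+D_s+O\Big(\frac{\tau^2J^2}N\Big),\tag{B.3}$$

where $\Pi_s\ge0$ is deterministic. On $\mathcal E_M$ we have $U\lesssim\tau J$ and $\hat\sigma^2=1+O(N^{-1/2})$. Expanding the logarithm proves (B.2).

(b) Put $q_j=(1-w_j)/(1-w_N)$, a nondecreasing sequence in $(0,1]$. A bar denotes an average over $j$. Let $Q_1$ be the geometric mean of the $q_j$, and let $Q_2=(\bar q)^2$. Then

$$L_s/N=\log\hat\sigma^2+\log Q_s-\log\overline{q^sy^2}.$$

Since $\kappa=o(N)$ and $J\ge\eta N$, we have $a>1$. Hence $v_j\asymp(J/j)^r$ and $q_j\asymp(j/N)^r$ for $\kappa\le j\le N$, with constants depending on $\eta$.

It follows that a fixed proportion of the $q_j$ exceed some $c'>0$, and another fixed proportion lie below $c'/4$. The empirical variances of $q$ and of $\sqrt q$ are therefore at least some $c''>0$. Since $Q_1\le(\overline{\sqrt q})^2$, in both cases

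$$Q_s\le\overline{q^s}-c''\le(1-c'')\,\overline{q^s}.$$

Summation by parts gives $\overline{q^sy^2}=\overline{q^s}+O(\phi(N)/N)$, and $\overline{q^s}\ge c''$. The claim follows. The case $a=\infty$ follows by continuity. □

We also need a lower bound under the alternative.

**Lemma B.2.** *Let $E=\|\theta\|^2=O(N)$, and take deterministic weights with $J=o(N)$. Then, uniformly in $\theta$, we have $\hat\sigma^2=1+E/N+O_P(N^{-1/2})$ and*

$$\hat\sigma^2L_s\ge\sum\tilde w_j\theta_j^2-D_s-O_P\Big(\tau\sqrt{J+E}+\frac{\tau JE}N+\frac{\tau^2J^2}N\Big).$$

PROOF. By (B.3) and the inequality $-\log(1-z)\ge z$, we have $\hat\sigma^2L_s\ge U-\hat\sigma^2\Pi_s$. Here $\Pi_s\lesssim\tau J$; for $s=1$, use the integrability of $\log(1+x^{-r})$. The variable $U$ has mean $\sum\tilde w_j+\sum\tilde w_j\theta_j^2$ and variance $O(\tau^2(J+E))$. The variable $\hat\sigma^2$ has mean $1+E/N$ and variance $O(1/N)$. Chebyshev's inequality completes the proof. □

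Every alternative satisfies $\|\theta\|^2\le Bx_1^{-b}=O(N)$, so Lemma B.2 applies throughout.

## APPENDIX C: PROOFS OF THE MAIN RESULTS

**C.1. Proof of Theorem 4.1.** For $a\ge1$ we have $J=a^{1/r}$ and $\tilde w_j=u_s(x_j/J)$. The standard integrals

$$\int_0^\infty\Big\{\log(1+x^{-r})-\frac1{1+x^r}\Big\}dx=c_1,\qquad\int_0^\infty\frac{dx}{(1+x^r)^2}=c_2,$$

together with Assumption 3.1 and dominated convergence, give

$$D_s/J\to c_s\qquad\text{whenever }J\to\infty\text{ and }J/N\to0.\tag{C.1}$$

We apply Lemma A.1 with $u=u_s$, $c_*=c_s$, $p=1$ and $K=H=B^{1/(b+1)}$.

*Step 1: alternatives above the boundary.* Let $\theta\in\Theta_b(E_0)$ and $E=\|\theta\|^2$. Take $J\asymp K$ from Lemma A.1(a). By (C.1),

$$\sum\tilde w_j\theta_j^2-D_s\ge c_sJ\{(1+\delta)E/E_0-1-o(1)\}\gtrsim E .$$

The error term in Lemma B.2 is $o_P(E)$, and $\hat\sigma^2=O_P(1)$. Hence $T_s\to\infty$ in probability, uniformly in $\theta$.

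When $P_s<N/2$, (2.1) and (2.2) give $T_s\le-N\log(1-2P_s/N)$. Therefore $P_s\to\infty$ as well. This proves Definition 2.1(i).

*Step 2: comparison with the null.* Take $\theta$ from Lemma A.1(b). Write $L_s^\theta$ and $L_s^0$ for the criteria computed from $\theta+\xi$ and from $\xi$. Put

$$e_j=y_j^2-\xi_j^2,\qquad \Xi=\sum\xi_j^2,\qquad \Xi_a=\sum(1-\tilde w_j)\xi_j^2\le\Xi .$$

By (A.1), all $e_j$ are nonnegative with probability tending to one. We have

$$L_s^\theta-L_s^0=N\log\Big(1+\frac{\sum e_j}{\Xi}\Big)-N\log\Big(1+\frac{\sum(1-\tilde w_j)e_j}{\Xi_a}\Big).$$

The function $\log(1+z)$ is increasing and 1-Lipschitz for $z\ge0$. Hence, uniformly in $a$,

$$-N\Big(\frac1{\Xi_a}-\frac1\Xi\Big)\sum e_j\ \le\ L_s^\theta-L_s^0\ \le\ \{1+o_P(1)\}\sum\tilde w_j\theta_j^2 .\tag{C.2}$$

For $a$ in a bounded interval, the left side is $O_P(K/N)$ and the right side is $O_P(K^{1-r})$. Thus $L_s^\theta-L_s^0\to0$ in probability, uniformly on bounded intervals.

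*Step 3: the maximizer stays bounded.* Suppose that $\xi$ lies in $\mathcal E_M$. By Lemma B.1(a) and (C.1), we can choose $J_0$ large and $\eta$ small so that, for large $N$,

$$L_s^0\le-(1-\delta/2)\,c_sJ\qquad\text{for }J_0\le J\le\eta N .$$

Lemma A.1(b) and (C.2) then give $L_s^\theta<0$ throughout this range, apart from an event of vanishing probability. For $J\ge\eta N$, Lemma B.1(b) and (C.2) give $L_s^\theta\le-c_\eta N+O_P(K)$. Both criteria vanish at $a=0$. Hence $\hat a_s=O_P(1)$ under both $0$ and $\theta$.

*Step 4: a common limit.* It suffices to consider subsequences along which $x_j\to x_j^*$ for every $j$ and $t_N\to t\in(0,\infty)$. A star denotes a quantity computed from the infinite sequence $(x_j^*)$.

On bounded intervals of $a$ we have $\tilde w_j\lesssim j^{-r}$, which is summable. By (B.2) and Step 2, both criteria converge in probability, uniformly on such intervals, to

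$$L^*(a)=\sum_{j\ge1}\tilde w_j^*(a)(\xi_j^2-1)-D_s^*(a).$$

This process is continuous. It tends to $-\infty$ almost surely, by the argument for (B.1).

Condition on $\xi_2,\xi_3,\dots$, and regard $T^*=\max_aL^*(a)$ as a function of $z=\xi_1^2$. This function is convex, and each maximizer $a$ supplies the subgradient $\tilde w_1^*(a)$. Now $\tilde w_1^*$ is strictly increasing and vanishes at zero. So the maximizer $a^*$ is unique outside a countable set of $z$, and it is nondecreasing in $z$.

It follows that $T^*$ and $P^*=\sum w_j^*(a^*)\xi_j^2$ are strictly increasing in $z$ wherever they are positive. Both tend to infinity with $z$. Their laws therefore have unbounded support and no atoms in $(0,\infty)$.

Uniform convergence, uniqueness and Step 3 give $\hat a_s\to a^*$ in probability. Consequently $(T_s,P_s)\to(T^*,P^*)$ in probability under both $0$ and $\theta$. This proves part (a) and Definition 2.1(ii).

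Finally, $u_1(z^{1/b})=(1+z^{r/b})^{-1}$ is convex for $b\ge r$, and $\sup_x x\,u_1(x)=(r-1)^{1-1/r}/r$. Part (c) follows from Proposition 3.3. □

**C.2. Proof of Theorem 4.2.** Put $\mathcal K=[\log N,\,N/\log N]$ and $g_j=g(x_j/\kappa)$, and define

$$Z_N(\kappa)=\frac{\sum g_j(y_j^2-1)}{\sqrt{2\kappa}\,\|g\|}.$$

Since $\sum g_j^2=-\int\mathcal N(x)\,d\{g^2(x/\kappa)\}$ and $2r>1+\gamma$, Assumption 3.2 gives

$$\sum g_j^2=\kappa\|g\|^2\{1+O((\log N)^{-\gamma})\}\qquad\text{uniformly on }\mathcal K.\tag{C.3}$$

**Lemma C.1.** *For each fixed $M$, uniformly on $\mathcal E_M$,*

$$\Lambda_N=\max\Big\{O(\log\ell),\ \sup_{\kappa\in\mathcal K}\max(Z_N(\kappa),0)^2+o(1)\Big\}.$$

PROOF. Take $\eta$ small. Lemma B.1(b) excludes $J\ge\eta N$. For $J\le\eta N$, Lemma B.1(a) gives

$$L_1\le C\tau\phi(J)-c\tau^2J .$$

Maximizing over $\tau$ shows that $L_1\le C\log\ell$ when $J\le\log N$.

When $J\ge\log N$, the criterion can be positive only if $\tau\le C\sqrt{\ell/J}=o(1)$. This forces $\tau=a$ and $J=\kappa\in\mathcal K$. It remains to consider $\kappa\in\mathcal K$ and $a\le C'\sqrt{\ell/\kappa}$, where $C'$ is a large constant.

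In this region, write $w_j=ag_j-z_j$ with $z_j=(ag_j)^2/(1+ag_j)$. The sequence $z_j$ is nonincreasing, so summation by parts gives $\sum z_j(y_j^2-1)=O(a^2\phi(\kappa))$. Also $D_1=\frac12a^2\sum g_j^2+O(a^3\kappa)$. Both errors are $O(\ell^{3/2}\kappa^{-1/2})=o(1)$.

The remainder in (B.2) is also $o(1)$, because $\kappa\le N/\log N$. By (C.3),

$$L_1=a\sqrt{2\kappa}\,\|g\|Z_N(\kappa)-\tfrac12a^2\kappa\|g\|^2+o(1).$$

Summation by parts gives $|Z_N(\kappa)|\le C\sqrt\ell$. Hence the maximizer of this quadratic over $a\ge0$ lies in the region when $C'$ is large. The maximum equals $\max(Z_N(\kappa),0)^2$. □

We now work under the null. The variables $\xi_j^2-1$ are i.i.d. and have a moment generating function near zero. By Komlós, Major and Tusnády (1976), on a suitable probability space there is a Brownian motion $W$ with

$$|S(k)-\sqrt2\,W(k)|\le\Omega\log(k+2)\qquad\text{for all }k.$$

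Here and below, $\Omega$ is a finite random variable that does not depend on $N$.

The $1/3$-Hölder norm of $W$ on $[0,1]$ has Gaussian tails. Brownian scaling and the Borel–Cantelli lemma over dyadic scales therefore give

$$|W(x')-W(x)|\le\Omega\,\phi(z)\big(|x'-x|/z\big)^{1/3}\qquad\text{for }z\ge1\text{ and }x,x'\in[0,z].$$

With Assumption 3.2, these bounds imply that, for $x\ge1$,

$$|S(\mathcal N(x))-\sqrt2\,W(x)|\le\Omega\big[\log(x+2)+\phi(x)\{x^{-\gamma/3}+(x/N)^{\gamma/3}\}\big].$$

For $x<1$, the left side is at most $\Omega$.

Next, $\sum g_j(y_j^2-1)=-\int S(\mathcal N(x))\,dg(x/\kappa)$. The probability measure $-dg$ has a finite mean, and $1/2+\gamma/3<1$. Integrating the last bound yields

$$\sup_{\kappa\in\mathcal K}|Z_N(\kappa)-G(\log\kappa)|=O_P\big(\sqrt\ell\,(\log N)^{-\gamma/3}\big),\tag{C.4}$$

where

$$G(t)=\frac{e^{-t/2}}{\|g\|}\int_0^\infty g(xe^{-t})\,dW(x).$$

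The process $G$ is stationary and Gaussian with unit variance. Its covariance is

$$\Gamma(t)=\int k(v)k(v-t)\,dv,\qquad k(v)=e^{v/2}g(e^v)/\|g\| .$$

Both $k$ and $k'$ decay exponentially. Hence $\Gamma$ decays exponentially, and $\Gamma(t)=1-\frac12t^2\int(k')^2+o(t^2)$ near zero.

To compute the integral, put $\zeta=e^{2v/d}/(1+e^{2v/d})$. Then $k'=(1/2-r\zeta)k$. Under the probability measure $k(v)^2dv$, the variable $\zeta$ has the $\mathrm{Beta}(d/2,\,2m-d/2)$ law, with mean $1/(2r)$. Thus

$$\int(k')^2=r^2\operatorname{Var}\zeta=\frac{2r-1}{4(2m+1)}=\omega .$$

We use the following form of Cramér's theorem (Leadbetter, Lindgren and Rootzén, 1983, Section 8.2). Suppose that a centered stationary Gaussian process has $\Gamma(t)=1-\omega t^2/2+o(t^2)$ near zero and $\Gamma(t)\log t\to0$ at infinity. If $T\to\infty$ and

$$\frac{T\sqrt\omega}{2\pi}\,e^{-q_T^2/2}\to\mu\in(0,\infty),\qquad q_T>0,$$

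then $\mathbb P(\max_{[0,T]}G\le q_T)\to e^{-\mu}$.

Apply this with $T=\log N-2\ell$ and $q_T^2=2\ell+\log(\omega/4\pi^2)+z$. The error in (C.4) is $o_P(\ell^{-1/2})$, so it changes the squared maximum by $o_P(1)$. Lemma C.1 completes the proof. □

**C.3. Proof of Theorem 4.3.** By Theorem 4.2, $t_N-2\ell$ converges. We apply Lemma A.1 with $u=g$, $c_*=2\|g\|$, $p=1/2$ and

$$K=(B/\sqrt\ell)^{2/(2b+1)},\qquad H=\sqrt{K\ell}=(B\ell^b)^{1/(2b+1)}.$$

Since $b>1/2$, the ratio $\log K/\log N$ has a limit in $(0,1)$. Note that $c_*H(\kappa/K)^{1/2}=2\|g\|\sqrt{\kappa\ell}$.

*Step 1: alternatives above the boundary.* Let $\theta\in\Theta_b(E_0)$ and $E=\|\theta\|^2$. Lemma A.1(a) gives $\kappa\asymp K$ with

$$\sum g_j\theta_j^2\ge2(1+\delta)\|g\|\sqrt{\kappa\ell}\;E/E_0 .\tag{C.5}$$

Choose $a=2\sqrt{\ell/\kappa}/\|g\|$, which tends to zero. Since $w_j\ge ag_j/(1+a)$, (C.5) and (C.3) give

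$$\sum w_j\theta_j^2\ge\{4(1+\delta)-o(1)\}\,\ell E/E_0,\qquad D_1=\{2+o(1)\}\,\ell .$$

The error term in Lemma B.2 is $o_P(\ell E/E_0)$. Moreover, $\hat\sigma^2\le\{1+o_P(1)\}E/E_0$, because $E_0=o(N)$. Hence $\Lambda_N\ge(2+2\delta)\ell>t_N$ with probability tending to one, uniformly in $\theta$.

*Step 2: alternatives below the boundary.* Take $\theta$ from Lemma A.1(b). By (A.1), the signal changes $S(k)$ only for $k\gtrsim K$, and by at most $O_P(H)$. Since $H\asymp\phi(K)=o(\sqrt N)$, the event $\mathcal E_M$ again has probability close to one for large $M$. So Lemma C.1 applies under $\theta$.

Let $Z_N^\theta$ and $Z_N^0$ be computed from the same noise. By (A.1) and Lemma A.1(b), with probability tending to one and for all $\kappa$,

$$0\le Z_N^\theta(\kappa)-Z_N^0(\kappa)\le(1-\delta/2)\sqrt{2\ell}.$$

Since $\theta$ is supported on $j\asymp K$, the same difference is also at most

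$$C\sqrt\ell\,\min\{(K/\kappa)^{1/2},\ (\kappa/K)^{r-1/2}\}.$$

Consider the window $|\log(\kappa/K)|\le\ell$, which lies in $\mathcal K$. By (C.4) and Cramér's theorem, the supremum of $Z_N^0$ over this window is $O_P(\sqrt{\log\ell})$. The window therefore contributes at most $\{(1-\delta/2)^2+o_P(1)\}\,2\ell$ under either hypothesis, which is below $t_N$.

Outside the window, $Z_N^\theta-Z_N^0=O_P(\sqrt{\ell/\log N})$ uniformly. The two squared maxima there differ by $o_P(1)$. The limit law in Theorem 4.2 is continuous, so $\mathbb P_\theta(\Lambda_N>t_N)\to\alpha$.

If $bd\ge2$, then $g(z^{1/b})=(1+z^{2/(bd)})^{-m}$ is convex. Proposition 3.3 gives the closed form and completes part (a).

*Step 3: uniformity in $b$.* Put $E_0=CH$ with $C=\max\{2,\,8\|g\|/g(1)\}$, and take $\kappa=K$. The energy of $\theta\in\Theta_b(E_0)$ at frequencies above $K$ is at most $BK^{-b}=H\le E/2$. Hence $\sum g_j\theta_j^2\ge g(1)E/2$, and (C.5) holds with $\delta=1$.

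The estimates in Step 1 are uniform for $b\in I$, because $\log K/\log N$ stays in a compact subset of $(0,1)$. This proves part (b). □

## REFERENCES

Bickel, P. J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. *Ann. Statist.* **1** 1071–1095.

Cox, D., Koh, E., Wahba, G. and Yandell, B. S. (1988). Testing the (parametric) null model hypothesis in (semiparametric) partial and generalized spline models. *Ann. Statist.* **16** 113–119.

Crainiceanu, C. M. and Ruppert, D. (2004). Likelihood ratio tests in linear mixed models with one variance component. *J. R. Stat. Soc. Ser. B* **66** 165–185.

Crainiceanu, C., Ruppert, D., Claeskens, G. and Wand, M. P. (2005). Exact likelihood ratio tests for penalised splines. *Biometrika* **92** 91–103.

Darling, D. A. and Erdős, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* **23** 143–155.

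Davies, R. B. (1977). Hypothesis testing when a nuisance parameter is present only under the alternative. *Biometrika* **64** 247–254.

Ekvall, K. O., Hössjer, O., Bottai, M. and Albin, J. M. P. (2026). Asymptotics for likelihood ratio tests of boundary points with singular information and unidentifiable nuisance parameters. arXiv:2605.08471.

Eubank, R. L. and Hart, J. D. (1992). Testing goodness-of-fit in regression via order selection criteria. *Ann. Statist.* **20** 1412–1425.

Fan, J. (1996). Test of significance based on wavelet thresholding and Neyman's truncation. *J. Amer. Statist. Assoc.* **91** 674–688.

Fan, J., Zhang, C. and Zhang, J. (2001). Generalized likelihood ratio statistics and Wilks phenomenon. *Ann. Statist.* **29** 153–193.

Guerre, E. and Lavergne, P. (2005). Data-driven rate-optimal specification testing in regression models. *Ann. Statist.* **33** 840–870.

Hagrass, O. and Sriperumbudur, B. K. (2026). Regularization vs. convolution in kernel-based hypothesis testing. arXiv:2611.06778.

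Horowitz, J. L. and Spokoiny, V. G. (2001). An adaptive, rate-optimal test of a parametric mean-regression model against a nonparametric alternative. *Econometrica* **69** 599–631.

Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I–III. *Math. Methods Statist.* **2** 85–114, 171–189, 249–268.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, New York.

Komlós, J., Major, P. and Tusnády, G. (1976). An approximation of partial sums of independent RV's, and the sample DF, II. *Z. Wahrsch. Verw. Gebiete* **34** 33–58.

Leadbetter, M. R., Lindgren, G. and Rootzén, H. (1983). *Extremes and Related Properties of Random Sequences and Processes.* Springer, New York.

Lindgren, F., Rue, H. and Lindström, J. (2011). An explicit link between Gaussian fields and Gaussian Markov random fields: the stochastic partial differential equation approach. *J. R. Stat. Soc. Ser. B* **73** 423–498.

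Liu, M., Shang, Z. and Cheng, G. (2018). Nonparametric testing under random projection. arXiv:1802.06308.

Liu, X. and Shao, Y. (2004). Asymptotics for the likelihood ratio test in a two-component normal mixture model. *J. Statist. Plann. Inference* **123** 61–81.

Shang, Z. and Cheng, G. (2013). Local and global asymptotic inference in smoothing spline models. *Ann. Statist.* **41** 2608–2638.

Speckman, P. (1985). Spline smoothing and optimal rates of convergence in nonparametric regression models. *Ann. Statist.* **13** 970–983.

Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* **24** 2477–2498.

Wahba, G. (1990). *Spline Models for Observational Data.* SIAM, Philadelphia.

Xing, X., Shang, Z., Du, P., Ma, P., Zhong, W. and Liu, J. S. (2019). Minimax nonparametric two-sample test under smoothing. arXiv:1911.02171.
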